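\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Sobolev and BV spaces without doubling]
{Dimension-free weak-type characterizations of Sobolev and bounded variation spaces}
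\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hyt\"onen, Yang, Yuan, and Zhao recently extended the weak-type characterizations of Brezis, Seeger, Van Schaftingen, and Yung to doubling metric measure spaces with a Poincar\'e inequality. We show that, when pairs of points are weighted by the heat kernel, neither assumption is needed for $p\ge2$. The characterization then holds for every conservative symmetric diffusion with a carr\'e du champ, with universal constants and an exact limit formula. For $p<2$, including functions of bounded variation, we replace the two assumptions by one single-scale inequality. It holds on $\mathrm{RCD}(K,\infty)$ spaces, on the Wiener space, and on doubling $p$-Poincar\'e spaces. The main new tool is a variational principle that takes the place of covering lemmas.

More precisely, let $d\pi_r:=p_{r^2}(x,dy)\,d\mu(x)$, where $p_t$ is the heat kernel. For any measurable $f$ vanishing at infinity, we prove that
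\begin{equation*}\tag{$*$}
 \|f\|_{\dot W^{1,p}(\mu)}\sim
 \big\|r^{-1-\gamma}[f(x)-f(y)]\big\|_{L^{p,\infty}(r^{\gamma p-1}d\pi_r\,dr)}
\end{equation*}
if $p>2$ and $\gamma\ne0$, or if $p=2$ and $\gamma\notin[-1,0]$. These are exactly the parameters for which $(*)$ holds with constants independent of the diffusion. Under nonnegative curvature we obtain the whole Euclidean range of parameters, including $p=1$, with constants depending only on $p$ and $\gamma$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The size of a gradient can be read off from the distribution of the differences
\[
 \Delta f(x,y):=|f(x)-f(y)|.
\]
Bourgain, Brezis, and Mironescu \cite{BBM} did this through limits of $L^p$ norms of difference quotients (the BBM formula). Nguyen \cite{Ng} and Brezis, Van Schaftingen, and Yung \cite{BVY} used level sets instead. Brezis, Seeger, Van Schaftingen, and Yung \cite{BSVY} unified the last two results in the BSVY formula
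\begin{equation}\label{eq:BSVY}
 \sup_{\lambda>0}\lambda^p\iint_{\{\Delta f(x,y)>\lambda|x-y|^{1+\gamma}\}}
 |x-y|^{\gamma p-d}\,dx\,dy\sim\|\nabla f\|_{L^p(\R^d)}^p .
\end{equation}
It holds for $p\in(1,\infty)$ and $\gamma\ne0$. With the total variation on the right, it also holds for $p=1$ and $\gamma\notin[-1,0]$, an endpoint closely related to the theorem of Cohen, Dahmen, Daubechies, and DeVore \cite{CDDD}. Moreover, for a Sobolev function, the expression under the supremum converges to an explicit multiple of the right-hand side as $\lambda\to\lambda_\gamma$. Here and below, $\lambda_\gamma:=\infty$ if $\gamma>0$ and $\lambda_\gamma:=0$ if $\gamma<0$.

On a metric measure space $(X,\rho,\mu)$, one replaces $|x-y|^{-d}$ by $V(x,y)^{-1}$, where $V(x,y):=\mu(B(x,\rho(x,y)))$. After the work of Di Marino and Squassina \cite{DMS} and of Dai et al.\ \cite{DLYYZ22,DLYYZ26}, Hyt\"onen, Yang, Yuan, and Zhao \cite{HYYZ} proved that the resulting quantity characterizes Sobolev and BV functions on complete doubling spaces with a Poincar\'e inequality. Dai et al.\ \cite{DHYYZ} then obtained lower bounds for the limit inferior on the same spaces. Baudoin, Pinamonti, and Yang \cite{BPY} treated $p$-energy forms under doubling, a Poincar\'e inequality, and a capacity bound.

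Two questions remain. First, the upper bounds in these works rest on covering lemmas or maximal functions. Their constants depend on the doubling constant, so they give no information in infinite dimensions. Is \eqref{eq:BSVY} a finite-dimensional phenomenon, and how much geometry does it need? Second, the exact limit is missing. Even for the BBM formula, the exact limits in \cite{Go,HP} require assumptions on the tangent cones of $X$. We address both questions by weighting pairs of points with the heat kernel.

\subsection{Main results}

A \emph{diffusion space} is a Polish space $X$ with a $\sigma$-finite Borel measure $\mu$ and a symmetric, quasi-regular, strongly local Dirichlet form $(\cE,\cF)$ on $L^2(\mu)$ whose semigroup satisfies $P_t1=1$. It has a \emph{carr\'e du champ} if its energy measures are absolutely continuous. We then denote their densities by $|\nabla f|^2$, so that $\cE(f)=\int_X|\nabla f|^2\,d\mu$.

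Examples include all stochastically complete weighted Riemannian manifolds, $\mathrm{RCD}(K,\infty)$ spaces \cite{AGS,Sa}, and the Wiener space \cite{BH}. Brownian motions on the Sierpi\'nski gasket and carpet give diffusion spaces without a carr\'e du champ.

Sobolev and BV functions are defined by relaxation, as usual. For $p\in[1,\infty)$ and a measurable $f:X\to\R$, let
\[
 \Ch_p(f):=\inf\Big\{\liminf_{n\to\infty}\int_X|\nabla f_n|^p\,d\mu:\
 f_n\in\cF,\ f_n\to f\text{ locally in measure}\Big\}.
\]
When $p=2$, the integral is $\cE(f_n)$ and no carr\'e du champ is needed. Let $L^0_0(\mu)$ be the set of measurable $f$ with $\mu(\{|f|>\varepsilon\})<\infty$ for all $\varepsilon>0$. It contains $L^s(\mu)$ for all $s\in(0,\infty)$, and all measurable functions if $\mu(X)<\infty$. The functions $f\in L^0_0(\mu)$ with $\Ch_p(f)<\infty$ form the space $\dot W^{1,p}(\mu)$ if $p>1$ and the space $\dot{\rm BV}(\mu)$ if $p=1$. The seminorm is $\Ch_p(f)^{1/p}$.

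Let $p_t(x,dy)$ be the transition kernel of $P_t$, and put
\[
 d\pi_r(x,y):=p_{r^2}(x,dy)\,d\mu(x).
\]
This is a symmetric measure on $X\times X$ with both marginals equal to $\mu$. We fix a largest scale $R\in(0,\infty]$ and define
\begin{align*}
 W_\lambda(f)&:=\lambda^p\int_0^R\pi_r\big(\{\Delta f>\lambda r^{1+\gamma}\}\big)\,r^{\gamma p-1}\,dr,\\
 [f]_{p,\gamma}&:=\|r^{-1-\gamma}\Delta f\|_{L^{p,\infty}(r^{\gamma p-1}d\pi_r\,dr)}
 =\sup_{\lambda>0}W_\lambda(f)^{1/p}.
\end{align*}
Finally, let $k_p:=(4\pi)^{-1/2}\int_\R|z|^pe^{-z^2/4}\,dz$. Our first theorem has no geometric hypothesis.

\begin{theorem}[Sobolev characterizations]\label{thm:A}
Let $X$ be a diffusion space with a carr\'e du champ. Assume that $p\in(2,\infty)$ and $\gamma\neq0$, or that $p=2$ and $\gamma\notin[-1,0]$. Then, for any $f\in L^0_0(\mu)$,
\begin{equation}\label{eq:equiv}
 \Ch_p(f)\sim[f]_{p,\gamma}^p,
\end{equation}
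with constants depending only on $p$ and $\gamma$. If these quantities are finite, then
\begin{equation}\label{eq:limit}
 \lim_{\lambda\to\lambda_\gamma}W_\lambda(f)=\frac{k_p}{p|\gamma|}\Ch_p(f).
\end{equation}
For $p=2$, the equivalence \eqref{eq:equiv} also holds without a carr\'e du champ.
\end{theorem}

\begin{remark}
The range of $(p,\gamma)$ is optimal. For every other pair in $[1,\infty)\times\R$, there is no constant, independent of the space, for which the upper bound in \eqref{eq:equiv} holds; see Appendix~\ref{app}. Thus the exceptional interval $[-1,0]$, which occurs in $\R^d$ at $p=1$, reappears for general diffusions at $p=2$.
\end{remark}

In particular, some hypothesis is needed when $p<2$. For $v\in\cF$ and a measurable $w\ge0$, let
\[
 \|v\|_{1,r}^2:=\|v\|_2^2+r^2\cE(v),\qquad
 \|w\|_{-1,r}:=\sup\Big\{\int_Xvw\,d\mu:\ 0\le v\in\cF,\ \|v\|_{1,r}\le1\Big\}.
\]
The second quantity is the $L^2$ norm of an average of $w$ at scale $r$; see \eqref{eq:dual}.

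\begin{definition}
Let $q\in[1,2]$. A diffusion space with a carr\'e du champ satisfies the \emph{integrated $q$-Poincar\'e inequality} $(\mathrm P_q)$ if there is a constant $C_P$ such that
\[
 \|\Delta f\|_{L^{2q}(\pi_r)}\le C_P\,r\,\big\||\nabla f|^q\big\|_{-1,r}^{1/q}
 \qquad\text{for all bounded }f\in\cF\text{ and all }r\in(0,R).
\]
\end{definition}

\begin{theorem}[BV and Sobolev characterizations]\label{thm:B}
Let $X$ satisfy $(\mathrm P_q)$ for some $q\in[1,2]$. Assume that $p=q$ and $\gamma\notin[-1,0]$, or that $p\in(q,2q)$ and $\gamma\ne0$.
\begin{enumerate}[\rm(i)]
\item The equivalence \eqref{eq:equiv} holds for any $f\in L^0_0(\mu)$, with constants depending only on $p$, $q$, $\gamma$, and $C_P$. In particular, if $p=q=1$, then $f\in\dot{\rm BV}(\mu)$ if and only if $[f]_{1,\gamma}<\infty$.
\item If $p>1$, then \eqref{eq:limit} holds for any $f\in\dot W^{1,p}(\mu)$. If $p=1$, then $W_\lambda(f)\to k_1|\gamma|^{-1}\|\nabla f\|_1$ as $\lambda\to\lambda_\gamma$, for any $f\in\cF$ with $|\nabla f|\in L^1(\mu)$.
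\end{enumerate}
\end{theorem}

The hypothesis follows either from a curvature bound or from the assumptions of \cite{HYYZ}.

\begin{proposition}\label{prop:examples}
Let $q\in[1,2]$.
\begin{enumerate}[\rm(i)]
\item If $|\nabla P_sf|\le C_1P_s|\nabla f|$ for all $f\in\cF$ and $s\in(0,R^2)$, then $(\mathrm P_q)$ holds with $C_P$ an absolute multiple of $C_1$.
\item A complete doubling $q$-Poincar\'e space, equipped with Cheeger's Dirichlet form, satisfies $(\mathrm P_q)$ with $R=\infty$.
\item Suppose that two diffusion spaces with a carr\'e du champ have the same $X$ and $\cF$, and that their measures $\mu$ and their gradients $|\nabla f|$ are comparable up to a factor $\Lambda$. If one satisfies $(\mathrm P_1)$, then so does the other, with a constant depending only on $C_P$ and $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:main}
\begin{enumerate}[\rm(i)]
\item Let $X$ be the Wiener space or an $\mathrm{RCD}(0,\infty)$ space, with $R=\infty$, or an $\mathrm{RCD}(K,\infty)$ space with $K<0$ and $R=|K|^{-1/2}$. Then the conclusions of Theorem~\ref{thm:B} hold for $p\in(1,\infty)$ and $\gamma\neq0$, and for $p=1$ and $\gamma\notin[-1,0]$. The constants depend only on $p$ and $\gamma$.
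\item Let $(X,\rho,\mu)$ be a complete doubling $q$-Poincar\'e space with $q\in[1,2]$, equipped with Cheeger's Dirichlet form, and let $p\in(q,\infty)$. Then there is a symmetric kernel $J_p\sim\rho^{-p}V^{-1}$ such that, for any $f\in\dot W^{1,p}(\mu)$,
\[
 \lim_{\lambda\searrow0}\lambda^p\iint_{\{\Delta f>\lambda\}}J_p(x,y)\,d\mu(x)\,d\mu(y)=\frac{k_p}{p}\Ch_p(f).
\]
\end{enumerate}
\end{corollary}

Part (i) covers all log-concave measures on $\R^d$ and all complete manifolds with nonnegative Ricci curvature, uniformly in the dimension. Part (ii) makes no assumption on tangent cones. By Proposition~\ref{prop:examples}(iii), the BV characterization also holds for symmetric uniformly elliptic divergence form operators with measurable coefficients, on $\R^d$ or on the Wiener space. Its constants then depend only on $\gamma$ and the ellipticity.

\subsection{Relation with known results}

The closest earlier works are \cite{BSVY,HYYZ,BPY}. On the spaces of Proposition~\ref{prop:examples}(ii), the heat kernel satisfies $p_{r^2}(x,y)\gtrsim V(x,y)^{-1}$ when $r\sim\rho(x,y)$. Hence $[f]_{p,\gamma}$ dominates, up to a constant, the quantity $\|\rho^{-1-\gamma}\Delta f\|_{L^{p,\infty}(\rho^{\gamma p}V^{-1})}$ of \cite{HYYZ}. On general spaces the two are different, and we make no claim about the second. We also do not treat the mean oscillation and volume variants of \cite{HYYZ}, or functions that do not vanish at infinity. Variants of the metric formula under weakened doubling conditions are discussed in \cite{Ha}.

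The strong norms $r^{-1}\|\Delta f\|_{L^p(\pi_r)}$ were studied on Dirichlet spaces by Alonso-Ruiz et al.\ \cite{ABCRST}. Their limits were found on Carnot groups by Garofalo and Tralli \cite{GT} and on finite-dimensional RCD spaces by Brena, Pasqualetto, and Pinamonti \cite{BPP}. Weak-type formulae for $P_tf-f$, which describe the generator rather than the gradient, are due to Dom\'inguez and Milman \cite{DM}; see also \cite{Doob}. The inequality $(\mathrm P_q)$ is in the spirit of the pseudo-Poincar\'e inequalities used by Ledoux \cite{Le}. We do not claim that it is necessary.

As in \cite{BSVY,HYYZ}, we reduce the lower bound to a BBM-type estimate. For $p\ge2$, the upper bound uses the martingale decomposition of Lyons and Zheng \cite{LZ}. The main new step is the upper bound in Theorem~\ref{thm:B}. We control the differences larger than $\delta$ at scale $r$ by increments of the minimal value
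\[
 \inf_{0\le\eta\le1}\int_X\Big[(1-\eta)^q|\nabla f|^q+\Big(\frac\delta r\Big)^q\eta+\delta^q|\nabla\eta|^q\Big]\,d\mu .
\]
This value is nondecreasing in both $\delta/r$ and $\delta$. On the curve $\delta=\lambda r^{1+\gamma}$, these two parameters move strictly in the same direction exactly when $\gamma\notin[-1,0]$, and then the increments telescope. The functional resembles that of Ambrosio and Tortorelli \cite{AT}, and the use of a monotone minimal value recalls Struwe's monotonicity trick \cite{Str}. For another substitute for the Calder\'on--Zygmund decomposition in weak-type estimates, see \cite{BS}.

\subsection{Organization and notation}

Section~\ref{sec:prelim} collects the facts on diffusions that we use. Section~\ref{sec:lower} proves the lower bound for all $p$ and $\gamma$. Section~\ref{sec:large} proves the upper bounds in Theorem~\ref{thm:A}. Section~\ref{sec:var} contains the variational argument and finishes the proofs of both theorems. Proposition~\ref{prop:examples} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:examples}, and the counterexamples are in Appendix~\ref{app}.

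We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$ and $\langle u,v\rangle:=\int_Xuv\,d\mu$. Constants implicit in $\lesssim$ and $\sim$ depend only on the exponents and on the constants in the hypotheses in force. We abbreviate
\[
 D_f(\delta,r):=\pi_r(\{\Delta f>\delta\}),
\]
and note that $D_f(\delta,r)\le2\mu(\{f\ne0\})$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Diffusion spaces}

The facts below are in \cite{BH,FOT}. Statements about regular forms extend to quasi-regular ones by the transfer method of \cite[Chapter VI]{MR}.

For $f\in L^2(\mu)$, the spectral theorem and $1-e^{-s}\sim s/(1+s)$ give
\begin{equation}\label{eq:K}
 \int(\Delta f)^2\,d\pi_r=2\langle f,f-P_{r^2}f\rangle
 \sim\inf_{h\in\cF}\big[\|f-h\|_2^2+r^2\cE(h)\big].
\end{equation}
As $r\searrow0$, the left-hand side divided by $2r^2$ increases to $\cE(f)$ if $f\in\cF$, and to $\infty$ otherwise. For a measurable $w\ge0$,
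\begin{equation}\label{eq:dual}
 \|w\|_{-1,r}^2=\int_0^\infty e^{-s}\langle w,P_{r^2s}w\rangle\,ds.
\end{equation}
For $w\in L^2(\mu)$, this follows from the spectral theorem, since $\||v|\|_{1,r}\le\|v\|_{1,r}$. The general case follows by monotone convergence.

Suppose that there is a carr\'e du champ. Then $f\mapsto|\nabla f|^2$ is a pointwise nonnegative quadratic form, which we extend to $\cF+\R$ by ignoring constants. If $u\in\cF^n$ and $\Phi$ is Lipschitz with $\Phi(0)=0$, then $\Phi(u)\in\cF$. The usual chain rule holds if, in addition, $\Phi\in C^1$ or $n=1$. Moreover, $|\nabla f|=0$ a.e.\ on each level set of $f$. See \cite[Chapter I]{BH}.

\subsection{Martingale estimates}

Let $(Z_t,\PP_x)$ be the associated diffusion and let $\PP:=\int_X\PP_x\,d\mu(x)$. The integral with respect to this $\sigma$-finite measure is denoted by $\E$. Under $\PP$ the process is stationary and reversible, and $\pi_r$ is the law of $(Z_0,Z_{r^2})$. Martingale inequalities are applied under $\PP_x$ and then integrated in $x$.

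For $f\in\cF$, Fukushima's decomposition \cite[Section 5.2]{FOT} and the Lyons--Zheng decomposition \cite{LZ}, \cite[Section 5.7]{FOT} state that, $\PP$-a.e.,
\begin{equation}\label{eq:LZ}
 f(Z_t)-f(Z_0)=M_t+N_t=\tfrac12\big(M_t-\widehat M_t\big).
\end{equation}
Here $M$ is a continuous martingale with $M_0=0$, and $\E N_t^2=o(t)$ as $t\searrow0$. The variable $\widehat M_t$ is $M_t$ evaluated on the path reversed on $[0,t]$, so it has the same law as $M_t$. The quadratic variation $A$ of $M$ is an additive functional with $\E A_t=2t\cE(f)$. If there is a carr\'e du champ, then
\begin{equation}\label{eq:bracket}
 A_t=2\int_0^t|\nabla f|^2(Z_s)\,ds.
\end{equation}

\begin{lemma}\label{lem:mart}
Let $f\in\cF$, $m\in[1,\infty)$, and $r,\delta\in(0,\infty)$. Then
\[
 \int(\Delta f)^{2m}\,d\pi_r\lesssim\E A_{r^2}^m
 \qquad\text{and}\qquad
 D_f(\delta,r)\lesssim\E\min\big\{(A_{r^2}/\delta^2)^m,1\big\}.
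\]
If there is a carr\'e du champ, then $\|\Delta f\|_{L^{2m}(\pi_r)}\lesssim r\|\nabla f\|_{2m}$, and $(\mathrm P_2)$ holds with an absolute constant.
\end{lemma}

\begin{proof}
Let $t:=r^2$. The first estimate follows from \eqref{eq:LZ} and the Burkholder--Davis--Gundy inequality \cite[Chapter IV]{RY}. If $\tau$ is the first time at which $A$ reaches $\delta^2$, then
\[
 D_f(\delta,r)\le2\PP(|M_t|>\delta)\le2\PP(A_t\ge\delta^2)+2\delta^{-2m}\E|M_{t\wedge\tau}|^{2m}.
\]
The same inequality gives $\E|M_{t\wedge\tau}|^{2m}\lesssim\E\min\{A_t,\delta^2\}^m$, which proves the second estimate.

By \eqref{eq:bracket}, Jensen's inequality, and stationarity, $\E A_t^m\le(2t)^m\|\nabla f\|_{2m}^{2m}$. Finally, with $w:=|\nabla f|^2$, formula \eqref{eq:dual} gives
\[
 \E A_t^2=8\int_0^t(t-s)\langle w,P_sw\rangle\,ds\le8e\,t^2\|w\|_{-1,r}^2.
\]
Together with the first estimate for $m=2$, this is $(\mathrm P_2)$.
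\end{proof}

\begin{lemma}\label{lem:CLT}
Assume that there is a carr\'e du champ, and let $f\in\cF$. Let $\mathcal N$ be the centered Gaussian law of variance $2$. Then, for any $\ell>0$,
\[
 \lim_{r\searrow0}D_f(\ell r,r)=D^0_f(\ell):=(\mu\otimes\mathcal N)\big(\{(x,z):|z|\,|\nabla f|(x)>\ell\}\big).
\]
Moreover, $p\int_0^\infty\ell^{p-1}D_f^0(\ell)\,d\ell=k_p\|\nabla f\|_p^p$.
\end{lemma}

\begin{proof}
Let $g:=|\nabla f|$ and $t:=r^2$. We enlarge the path space by an independent Brownian motion. The Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY} then gives $M_t=B_{A_t}$. Here, under $\PP_x$ for a.e.\ $x$, the process $B$ is a standard Brownian motion in a filtration for which $A_t$ is a stopping time. Let $Y_t:=B_{2tg^2(Z_0)}$. By the It\^o isometry,
\[
 \E|M_t-Y_t|^2=\E|A_t-2tg^2(Z_0)|
 \le4\|g\|_2\int_0^t\|\Delta g\|_{L^2(\pi_{\sqrt s})}\,ds=o(t),
\]
where the last step uses \eqref{eq:K} and the strong continuity of $P_s$. Since $\E N_t^2=o(t)$, we get $r^{-1}[f(Z_t)-f(Z_0)-Y_t]\to0$ in $L^2(\PP)$. Now $\PP(|Y_t|>\ell r)=D_f^0(\ell)$, and $D_f^0$ is finite and continuous on $(0,\infty)$. Chebyshev's inequality yields the limit. The last assertion is the layer cake formula.
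\end{proof}

\subsection{Sobolev and BV spaces}

Local convergence in measure is metrizable, so $\Ch_p$ is lower semicontinuous with respect to it. The same holds for $W_\lambda$, and hence for $[\,\cdot\,]_{p,\gamma}$, by Fatou's lemma along a.e.\ convergent subsequences. For $k\in\mathbb N$, define
\[
 T_kf:=\operatorname{sgn}(f)\min\{(|f|-1/k)_+,k\},\qquad
 \cA:=\{f\in\cF\cap L^\infty(\mu):\mu(\{f\ne0\})<\infty\}.
\]
Then $T_kf\to f$ pointwise and $\Delta(T_kf)\le\Delta f$. If $f\in\cF$, then $T_kf\in\cA$ and $|\nabla T_kf|\le|\nabla f|$. Thus the functions $f_n$ in the definition of $\Ch_p$ may be taken from $\cA$.

\begin{lemma}\label{lem:reduce}
Let $p\in[1,\infty)$ and $\gamma\ne0$. Suppose that, for all $f\in\cA$ with $|\nabla f|\in L^p(\mu)$,
\begin{equation}\label{eq:core}
 [f]_{p,\gamma}^p\le C\|\nabla f\|_p^p
 \qquad\text{and}\qquad
 \lim_{\lambda\to\lambda_\gamma}W_\lambda(f)=\frac{k_p}{p|\gamma|}\|\nabla f\|_p^p.
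\end{equation}
Then $[f]^p_{p,\gamma}\le C\Ch_p(f)$ for all measurable $f$, and \eqref{eq:core} holds for all $f\in\cF$ with $|\nabla f|\in L^p(\mu)$. If $p>1$, then \eqref{eq:limit} holds whenever $\Ch_p(f)<\infty$.
\end{lemma}

\begin{proof}
The first claim follows from lower semicontinuity. For $\varepsilon\in(0,1)$, we have
\[
 W_\lambda(u+v)\le(1-\varepsilon)^{-p}W_{(1-\varepsilon)\lambda}(u)+\varepsilon^{-p}[v]_{p,\gamma}^p.
\]
Suppose that $f_n\in\cA$, $\Ch_p(f-f_n)\to0$, and $\|\nabla f_n\|_p^p\to E<\infty$. Apply the last inequality to $f=f_n+(f-f_n)$ and to $f_n=f+(f_n-f)$. Letting $\lambda\to\lambda_\gamma$, then $n\to\infty$, and then $\varepsilon\to0$, we obtain $W_\lambda(f)\to k_pE/(p|\gamma|)$. It remains to find such sequences.

If $f\in\cF$ and $|\nabla f|\in L^p(\mu)$, take $f_n:=T_nf$. The chain rule and dominated convergence give $\|\nabla(f-f_n)\|_p\to0$.

If $p>1$ and $\Ch_p(f)<\infty$, take $f_n\in\cA$ converging to $f$ with $\|\nabla f_n\|_p^p\to\Ch_p(f)$. Since $(f_n+f_m)/2\to f$,
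\[
 \liminf_{n,m\to\infty}\big\|\tfrac12\nabla(f_n+f_m)\big\|_p^p\ge\Ch_p(f).
\]
The seminorm $\|\nabla\cdot\|_p$ satisfies Clarkson's inequalities, because $|\nabla\cdot|^2$ is pointwise quadratic. Hence $\|\nabla(f_n-f_m)\|_p\to0$, and so $\Ch_p(f-f_n)\to0$.
\end{proof}

For $\gamma\ne0$, put $r_\lambda(\ell):=(\ell/\lambda)^{1/\gamma}$. The substitution $\ell=\lambda r^\gamma$ gives
\begin{equation}\label{eq:slope}
 W_\lambda(f)=\frac1{|\gamma|}\int_0^\infty\ell^p
 D_f\big(\ell r_\lambda(\ell),r_\lambda(\ell)\big)\mathbf 1_{\{r_\lambda(\ell)<R\}}\,\frac{d\ell}\ell .
\end{equation}
For fixed $\ell$, we have $r_\lambda(\ell)\to0$ as $\lambda\to\lambda_\gamma$. By Lemma~\ref{lem:CLT} and dominated convergence, \eqref{eq:core} therefore holds as soon as there is a function $H$ such that
\begin{equation}\label{eq:majorant}
 \sup_{r\in(0,R)}D_f(\ell r,r)\le H(\ell)
 \qquad\text{and}\qquad
 \int_0^\infty\ell^{p-1}H(\ell)\,d\ell\lesssim\|\nabla f\|_p^p.
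\end{equation}

\section{BBM-type lower bounds}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Let $p\in[1,\infty)$ and $\gamma\in\R$. Let $X$ be a diffusion space, with a carr\'e du champ if $p\neq2$. Then, for any $f\in L^0_0(\mu)$,
\[
 \Ch_p(f)\le C_p(1+|\gamma|)[f]_{p,\gamma}^p,
\]
where $C_p$ depends only on $p$.
\end{proposition}

The proof passes through the BBM-type quantity
\[
 Q_f(r):=r^{-p}\int(\Delta f)^p\,d\pi_r=p\int_0^\infty\Big(\frac\delta r\Big)^pD_f(\delta,r)\,\frac{d\delta}\delta.
\]
In the next two lemmas, $f$ is bounded and $m_0:=2\mu(\{f\ne0\})<\infty$.

\begin{lemma}\label{lem:average}
We have $\liminf_{r\searrow0}Q_f(r)\le p(1+|\gamma|)[f]_{p,\gamma}^p$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,1)$, $K:=1+2\|f\|_\infty$, and $0<\theta<R_0:=\min\{R,1\}$. In the integral defining $Q_f(r)$, the range $\delta<\varepsilon r$ contributes at most $m_0\varepsilon^p$, and the range $\delta>K$ contributes nothing. In the remaining range, substitute $\delta=\lambda r^{1+\gamma}$. For $r\in(\theta,R_0)$, the variable $\lambda$ stays in the interval
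\[
 \big[\varepsilon\theta^{(-\gamma)_+},\,K\theta^{-(1+\gamma)_+}\big].
\]
Since $(-\gamma)_++(1+\gamma)_+\le1+|\gamma|$, Tonelli's theorem gives
\[
 \int_\theta^{R_0}Q_f(r)\,\frac{dr}r\le m_0\varepsilon^p\log\frac1\theta
 +p[f]_{p,\gamma}^p\Big[\log\frac K\varepsilon+(1+|\gamma|)\log\frac1\theta\Big].
\]
Divide by $\log(1/\theta)$, let $\theta\to0$, and then let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:BBM}
We have $\Ch_p(f)\lesssim\liminf_{r\searrow0}Q_f(r)$, with a constant depending only on $p$.
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite.

\emph{Case 1: $p\ge2$.} H\"older's inequality gives $r^{-2}\int(\Delta f)^2\,d\pi_r\le m_0^{1-2/p}Q_f(r)^{2/p}$, so $f\in\cF$. If $p=2$, then $Q_f(r)\to2\cE(f)$. If $p>2$, then Lemma~\ref{lem:CLT} and Fatou's lemma give $k_p\|\nabla f\|_p^p\le\liminf_{r\searrow0}Q_f(r)$.

\emph{Case 2: $p<2$.} Fix $r>0$. Choose a function $g$ with values in a finite set $S\ni0$ such that $\mu(\{g\neq0\})<\infty$ and $\|g-f\|_p\le r^2$. Then $I:=\int(\Delta g)^p\,d\pi_r$ satisfies
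\begin{equation}\label{eq:I}
 I^{1/p}\le rQ_f(r)^{1/p}+2r^2.
\end{equation}
By Schoenberg's theorem \cite{Sc}, there is a map $\Theta:S\to\R^n$ with $\Theta(0)=0$ and $|\Theta(a)-\Theta(b)|^2=|a-b|^p$. Let $v:=\Theta\circ g$ and $U:=P_{r^2}v$, and write $|\nabla U|^2:=\sum_i|\nabla U_i|^2$. The spectral theorem, the inequality $(1-e^{-s})^2+se^{-2s}\le2(1-e^{-s})$, and \eqref{eq:K} yield
\begin{equation}\label{eq:U}
 \|U-v\|_2^2+r^2\|\nabla U\|_2^2\le I.
\end{equation}

We now map $U$ back to the real line. Let $\kappa:=2/p\in(1,2]$. For $u\in\R^n$, put
\[
 d_a(u):=|u-\Theta(a)|,\qquad\Phi(u):=\min_{a\in S}\big[a+4d_a(u)^\kappa\big].
\]
For $a,b\in S$, we have $|a-b|\le(d_a+d_b)^\kappa\le2d_a^\kappa+2d_b^\kappa$. If $a$ attains the minimum at $u$ and $b$ is arbitrary, it follows that
\[
 b+4d_b^\kappa\ge\Phi(u)\ge b+2d_a^\kappa-2d_b^\kappa.
\]
Hence $|\Phi(u)-b|\le4d_b^\kappa$ and $d_a^\kappa\le3d_b^\kappa$. In particular, $\Phi(0)=0$.

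Since $\Phi$ is locally Lipschitz and $U$ is bounded, $h_r:=\Phi(U)$ belongs to $\cF$. On the set where $a$ attains the minimum, $h_r$ equals $a+4d_a(U)^\kappa$, which is a $C^1$ function of $U$. Taking $b:=g(x)$ above and using locality and the chain rule, we obtain, a.e.,
\[
 |h_r-g|\le4|U-v|^\kappa,\qquad|\nabla h_r|\le24\,|U-v|^{\kappa-1}|\nabla U|.
\]
By \eqref{eq:U} and H\"older's inequality, $\|h_r-g\|_p^p\le4^pI$ and
\[
 \|\nabla h_r\|_p^p\le24^p\|U-v\|_2^{2-p}\|\nabla U\|_2^p\le24^pr^{-p}I.
\]
Let $r\to0$ along a sequence realizing the limit inferior. By \eqref{eq:I}, $h_r\to f$ in $L^p(\mu)$, and the claim follows from the definition of $\Ch_p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Apply Lemmas~\ref{lem:average} and~\ref{lem:BBM} to $T_kf$, use $\Delta(T_kf)\le\Delta f$, and let $k\to\infty$ by the lower semicontinuity of $\Ch_p$.
\end{proof}

\section{Sobolev characterizations without geometric assumptions}\label{sec:large}

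Proposition~\ref{prop:lower} gives the lower bounds in both main theorems. We now prove the rest of Theorem~\ref{thm:A}, except for the limit at $p=2$, which is obtained in Section~\ref{sec:var}.

\begin{proof}[Proof of Theorem~\ref{thm:A} for $p>2$]
Let $f\in\cA$. Define $\varphi(z):=z^p$ for $z\in[0,1]$ and $\varphi(z):=1+p(z-1)$ for $z\ge1$. This function is convex, and $\min\{z^p,1\}\le\varphi(z)\le p\min\{z,z^p\}$. By Lemma~\ref{lem:mart} with $m=p$, \eqref{eq:bracket}, Jensen's inequality, and stationarity,
\[
 D_f(\ell r,r)\lesssim\E\,\varphi\Big(\fint_0^{r^2}\frac{2|\nabla f|^2(Z_s)}{\ell^2}\,ds\Big)
 \lesssim\int_X\min\Big\{\frac{|\nabla f|^2}{\ell^2},\frac{|\nabla f|^{2p}}{\ell^{2p}}\Big\}\,d\mu.
\]
Since $2<p<2p$, the right-hand side provides a majorant as in \eqref{eq:majorant}. Now apply Lemma~\ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:equiv} for $p=2$]
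Here we do not assume a carr\'e du champ. By lower semicontinuity, it suffices to prove that $[f]_{2,\gamma}^2\lesssim\cE(f)$ for $f\in\cF$. We use the case $d=p=1$ of \eqref{eq:BSVY}, from \cite[Theorem 1.4]{BSVY}. It says that, if $\gamma\notin[-1,0]$ and $u$ has bounded variation on $\R$, then
\[
 \alpha\int_\R\int_0^\infty\mathbf 1_{\{|u(s+t)-u(s)|>\alpha t^{1+\gamma}\}}\,t^{\gamma-1}\,dt\,ds\lesssim|Du|(\R)
 \qquad\text{for all }\alpha>0.
\]
Apply this to the nondecreasing function $u(s):=A_{\min\{s_+,2T\}}$, restrict to $s,t\in(0,T)$, and integrate with respect to $\PP$. The increment $A_{s+t}-A_s$ has the law of $A_t$, and $\E A_{2T}=4T\cE(f)$. Dividing by $T$ and letting $T\to\infty$, we find that
\[
 \alpha\int_0^\infty\PP(A_t>\alpha t^{1+\gamma})\,t^{\gamma-1}\,dt\lesssim\cE(f).
\]
Note that $\min\{z^2,1\}\le4\sum_{j\ge0}4^{-j}\mathbf 1_{\{z>2^{-j}\}}$. Lemma~\ref{lem:mart} with $m=2$ and the substitution $t=r^2$ therefore give
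\[
 W_\lambda(f)\lesssim\sum_{j=0}^\infty4^{-j}\lambda^2\int_0^\infty\PP\big(A_t>2^{-j}\lambda^2t^{1+\gamma}\big)\,t^{\gamma-1}\,dt
 \lesssim\sum_{j=0}^\infty2^{-j}\cE(f).\qedhere
\]
\end{proof}

\section{BV characterizations and the variational principle}\label{sec:var}

In this section, $X$ satisfies $(\mathrm P_q)$ with $q\in[1,2]$. We fix $f\in\cA$ and let $w:=|\nabla f|^q$. This function is integrable, because $|\nabla f|\in L^2(\mu)$ vanishes a.e.\ outside a set of finite measure. Let $\cK:=\{\eta\in\cF:0\le\eta\le1\}$ and, for $a,b>0$, define
\[
 \Psi(a,b):=\inf_{\eta\in\cK}\int_X\big[(1-\eta)^qw+a\eta+b|\nabla\eta|^q\big]\,d\mu.
\]
The function $\Psi$ is nondecreasing in each variable. The inequality $(1-\eta)^q\ge1-q\eta$ and the choice $\eta=0$ give
\begin{equation}\label{eq:Psi1}
 \int_{\{qw\le a\}}w\,d\mu\le\Psi(a,b)\le\|w\|_1.
\end{equation}
The functions $\eta_n:=\min\{n|f|,1\}$ satisfy $\int_X(\eta_n+|\nabla\eta_n|^q)\,d\mu<\infty$ and $\int_X(1-\eta_n)^qw\,d\mu\to0$. Hence
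\begin{equation}\label{eq:Psi2}
 \lim_{a\searrow0}\Psi(a,a)=0.
\end{equation}

The following estimate is the key to Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:key}
Let $\ell>0$ and $r\in(0,R)$, and put $a:=\ell^q$ and $b:=(\ell r)^q$. Then
\begin{equation}\label{eq:key}
 \ell^qD_f(\ell r,r)\le C\sum_{j=1}^\infty j^22^{-j}\big[\Psi(a,b)-\Psi(2^{-j}a,2^{-j}b)\big],
\end{equation}
where $C$ depends only on $C_P$.
\end{proposition}

\begin{proof}
\emph{Step 1: a minimizer.} Fix $\varepsilon\in(0,ar^2]$. For $s\in(0,1]$ and $\eta\in\cK$, let
\[
 F_s(\eta):=\int_X(1-\eta)^qw\,d\mu+s\int_X\big[a\eta+b|\nabla\eta|^q+\varepsilon|\nabla\eta|^2\big]\,d\mu.
\]
Put $\psi(s):=\inf_\cK F_s$ and $\omega_j:=\psi(1)-\psi(2^{-j})$. Then $0=\omega_0\le\omega_1\le\dots\le\|w\|_1$.

The set $\cK$ is closed and convex in the Hilbert space $\cF$. The functional $F_1$ is convex, and it is lower semicontinuous on $\cK$ by Fatou's lemma. Its sublevel sets are bounded in $\cF$, since $\eta^2\le\eta$ and $\varepsilon>0$. Hence $F_1$ has a minimizer, which we denote by $\eta$ from now on. From $\psi(\frac12)\le F_{1/2}(\eta)\le\psi(1)-\frac a2\|\eta\|_1$, we get
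\begin{equation}\label{eq:eta}
 a\|\eta\|_1\le2\omega_1.
\end{equation}
Define
\[
 \sigma:=(1-\eta)^qw+b|\nabla\eta|^q.
\]

\emph{Step 2: a trace inequality for $\sigma$.} We claim that, for all $\theta\in\cK$ and all integers $j\ge0$,
\begin{equation}\label{eq:trace}
 \int_X\theta^2\sigma\,d\mu\le8\cdot2^{-j}a\|\theta\|_{1,r}^2+\omega_j.
\end{equation}
Consider the competitor $\widetilde\eta:=\eta+(1-\eta)\theta^2\in\cK$. It satisfies
\[
 \widetilde\eta\le\eta+\theta^2,\qquad
 (1-\widetilde\eta)^q\le(1-\theta^2)(1-\eta)^q,\qquad
 |\nabla\widetilde\eta|\le(1-\theta^2)|\nabla\eta|+2\theta|\nabla\theta|.
\]
Where $\theta>0$, the last bound is a convex combination of $|\nabla\eta|$ and $2|\nabla\theta|/\theta$. Thus, for $m\in\{q,2\}$,
\[
 |\nabla\widetilde\eta|^m\le(1-\theta^2)|\nabla\eta|^m+4\theta^{2-m}|\nabla\theta|^m,
\]
and this also holds where $\theta=0$. Since $s\le1$, $b=ar^q$, and $\varepsilon\le ar^2$, it follows that
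\begin{align*}
 \psi(s)\le F_s(\widetilde\eta)
 &\le F_1(\eta)-\int_X\theta^2\sigma\,d\mu
 +sa\int_X\big[\theta^2+4\theta^{2-q}(r|\nabla\theta|)^q+4r^2|\nabla\theta|^2\big]\,d\mu\\
 &\le\psi(1)-\int_X\theta^2\sigma\,d\mu+8sa\|\theta\|_{1,r}^2.
\end{align*}
Taking $s=2^{-j}$ proves \eqref{eq:trace}.

\emph{Step 3: the dual norm of $\sigma$.} For any $z>0$,
\begin{equation}\label{eq:elementary}
 \inf_{j\ge0}\big(2^{-j}z+\omega_j\big)\le\sum_{j=1}^\infty\min\{2^{1-j}z,\omega_j\}.
\end{equation}
Indeed, let $i\ge1$ be the first index with $\omega_i>2^{1-i}z$. Then $2^{1-i}z$ is the $i$th term of the sum, and $\omega_{i-1}$ is the preceding term, or zero if $i=1$. So the choice $j=i-1$ on the left proves \eqref{eq:elementary}. If there is no such $i$, then all $\omega_j$ vanish by monotonicity, and the infimum is zero.

Let $0\le v\in\cF$ with $\|v\|_{1,r}\le1$, and let $u>0$. The function $\theta:=\min\{v/u,1\}$ satisfies $\|\theta\|_{1,r}\le1/u$. By \eqref{eq:trace} and \eqref{eq:elementary},
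\[
 \int_{\{v>u\}}\sigma\,d\mu\le\sum_{j=1}^\infty\min\big\{16\cdot2^{-j}au^{-2},\omega_j\big\}.
\]
Integrate in $u$, using $\int_0^\infty\min\{\alpha u^{-2},\beta\}\,du=2\sqrt{\alpha\beta}$. This gives $\int_Xv\sigma\,d\mu\le8\sum_{j\ge1}(2^{-j}a\omega_j)^{1/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sigma}
 \|\sigma\|_{-1,r}^2\lesssim a\sum_{j=1}^\infty j^22^{-j}\omega_j.
\end{equation}

\emph{Step 4: application of $(\mathrm P_q)$.} Let $\delta:=\ell r$, so that $b=\delta^q$. For $\xi\in(0,1)$, put
\[
 e_\xi:=\exp(\mathrm i\xi f/\delta),\qquad h_\xi:=\delta\big[(1-\eta)e_\xi-1\big].
\]
If $h$ is the real or the imaginary part of $h_\xi$, then $h$ is a bounded element of $\cF$, and
\[
 |\nabla h|^q\le\big[(1-\eta)|\nabla f|+\delta|\nabla\eta|\big]^q\le2\sigma.
\]
Hence $(\mathrm P_q)$ gives $\int(\Delta h_\xi)^{2q}\,d\pi_r\lesssim r^{2q}\|\sigma\|_{-1,r}^2$. We also have
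\[
 \Delta e_\xi(x,y)\le\delta^{-1}\Delta h_\xi(x,y)+\eta(x)+\eta(y).
\]
Since $\eta^{2q}\le\eta$ and both marginals of $\pi_r$ equal $\mu$, we obtain
\begin{equation}\label{eq:exi}
 \int(\Delta e_\xi)^{2q}\,d\pi_r\lesssim a^{-2}\|\sigma\|_{-1,r}^2+\|\eta\|_1.
\end{equation}
If $z:=\Delta f(x,y)/\delta>1$, then
\[
 \int_0^1\Delta e_\xi(x,y)^2\,d\xi=2\Big(1-\frac{\sin z}z\Big)\ge2(1-\sin1)>\frac14,
\]
and so $\int_0^1\Delta e_\xi(x,y)^{2q}\,d\xi\ge\frac1{16}$. Integrating \eqref{eq:exi} in $\xi$ and using \eqref{eq:eta} and \eqref{eq:sigma}, we conclude that
\[
 aD_f(\delta,r)\lesssim a^{-1}\|\sigma\|_{-1,r}^2+a\|\eta\|_1\lesssim\sum_{j=1}^\infty j^22^{-j}\omega_j.
\]
The constant does not depend on $\varepsilon$. As $\varepsilon\searrow0$, the value $\psi(s)$ decreases to $\Psi(sa,sb)$. Since $\omega_j\le\|w\|_1$, dominated convergence yields \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
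By Proposition~\ref{prop:lower} and Lemma~\ref{lem:reduce}, it suffices to verify \eqref{eq:core} for our fixed $f\in\cA$, assuming that $|\nabla f|\in L^p(\mu)$.

\emph{Case 1: $p\in(q,2q)$ and $\gamma\ne0$.} By \eqref{eq:key} and \eqref{eq:Psi1},
\[
 D_f(\ell r,r)\le H(\ell):=C\ell^{-q}\sum_{j=1}^\infty j^22^{-j}\int_{\{q2^jw>\ell^q\}}w\,d\mu.
\]
Tonelli's theorem gives
\[
 \int_0^\infty\ell^{p-1}H(\ell)\,d\ell\lesssim\sum_{j=1}^\infty j^22^{-j(2-p/q)}\|\nabla f\|_p^p\lesssim\|\nabla f\|_p^p.
\]
Thus \eqref{eq:majorant} holds, and hence so does \eqref{eq:core}.

\emph{Case 2: $p=q$ and $\gamma\notin[-1,0]$.} The assumption on $\gamma$ means that $1+1/\gamma>0$. Since $\ell r_\lambda(\ell)=\lambda^{-1/\gamma}\ell^{1+1/\gamma}$, the function
\[
 G_\lambda(\ell):=\Psi\big(\ell^q,[\ell r_\lambda(\ell)]^q\big)
\]
is nondecreasing, with values in $[0,\|w\|_1]$. Let $\beta:=\min\{1,1+1/\gamma\}$ and $\tau_j:=2^{-j/\beta}$. Replacing $\ell$ by $\tau_j\ell$ multiplies each argument of $\Psi$ by a factor of at most $2^{-j}$. By \eqref{eq:key}, the function integrated against $d\ell/\ell$ in \eqref{eq:slope} is therefore at most a constant times
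\[
 S_\lambda(\ell):=\sum_{j=1}^\infty j^22^{-j}\big[G_\lambda(\ell)-G_\lambda(\tau_j\ell)\big].
\]
For $0<\ell_0<\ell_1<\infty$, monotonicity gives
\begin{align*}
 \int_{\ell_0}^{\ell_1}\big[G_\lambda(\ell)-G_\lambda(\tau_j\ell)\big]\frac{d\ell}\ell
 &=\int_{\tau_j\ell_1}^{\ell_1}G_\lambda(\ell)\frac{d\ell}\ell-\int_{\tau_j\ell_0}^{\ell_0}G_\lambda(\ell)\frac{d\ell}\ell\\
 &\le\frac j\beta\big[G_\lambda(\ell_1)-G_\lambda(\tau_j\ell_0)\big].
\end{align*}
Consequently,
\begin{equation}\label{eq:telescope}
 \int_{\ell_0}^{\ell_1}S_\lambda(\ell)\,\frac{d\ell}\ell
 \le\frac1\beta\sum_{j=1}^\infty j^32^{-j}\big[G_\lambda(\ell_1)-G_\lambda(\tau_j\ell_0)\big].
\end{equation}
Let $\ell_0\to0$ and $\ell_1\to\infty$. Since $|\gamma|\beta=\operatorname{dist}(\gamma,[-1,0])$, we obtain the upper bound
\[
 [f]_{q,\gamma}^q\le\frac{C}{\operatorname{dist}(\gamma,[-1,0])}\|\nabla f\|_q^q.
\]

It remains to prove the limit. On a compact interval $[\ell_0,\ell_1]\subset(0,\infty)$, the integrand in \eqref{eq:slope} is bounded by $2\ell_1^q\mu(\{f\ne0\})$. It converges to $\ell^qD_f^0(\ell)$ by Lemma~\ref{lem:CLT}. So we only need to show that the two tails are small. For $\lambda$ close to $\lambda_\gamma$, we have $r_\lambda(\ell_0)\le1$, and \eqref{eq:telescope} gives
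\[
 \int_0^{\ell_0}S_\lambda(\ell)\,\frac{d\ell}\ell\lesssim G_\lambda(\ell_0)\le\Psi(\ell_0^q,\ell_0^q).
\]
This tends to zero with $\ell_0$, by \eqref{eq:Psi2}. For all $\lambda$, \eqref{eq:telescope} and \eqref{eq:Psi1} give
\[
 \int_{\ell_1}^\infty S_\lambda(\ell)\,\frac{d\ell}\ell\lesssim\sum_{j=1}^\infty j^32^{-j}\int_{\{qw>(\tau_j\ell_1)^q\}}w\,d\mu.
\]
This tends to zero as $\ell_1\to\infty$, by dominated convergence. Hence \eqref{eq:core} holds.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:mart}, $(\mathrm P_2)$ holds whenever there is a carr\'e du champ. So \eqref{eq:limit} for $p=2$ is the case $p=q=2$ of Theorem~\ref{thm:B}.
\end{proof}

\begin{remark}
The proof of the upper bound in Theorem~\ref{thm:B} uses only two properties of the measures $\pi_r$: their marginals are at most $\mu$, and they satisfy $(\mathrm P_q)$. It applies to any measurable family of measures on $X\times X$ with these properties.
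\end{remark}

\section{Spaces with an integrated Poincar\'e inequality}\label{sec:examples}

We first reduce $(\mathrm P_q)$ to an estimate for smoothed functions.

\begin{lemma}\label{lem:smooth}
Let $q\in[1,2]$. Suppose that, for all bounded $f\in\cF$ and all $s\in(0,R^2)$,
\begin{equation}\label{eq:smooth}
 \|\Delta(P_sf)\|_{L^{2q}(\pi_{\sqrt s})}\le C_0\sqrt s\,\big\|P_s(|\nabla f|^q)\big\|_2^{1/q}.
\end{equation}
Then $(\mathrm P_q)$ holds with $C_P$ an absolute multiple of $C_0$.
\end{lemma}

\begin{proof}
Let $w:=|\nabla f|^q$, $t:=r^2$, and $s_i:=2^{-i}t$. Both $(Z_{t/2},Z_0)$ and $(Z_{t/2},Z_t)$ have the law of $(Z_0,Z_{s_1})$. Adding and subtracting $P_{s_1}f(Z_{t/2})$, we find that
\[
 \|\Delta f\|_{L^{2q}(\pi_r)}\le2\|f(Z_{s_1})-P_{s_1}f(Z_0)\|_{L^{2q}(\PP)}.
\]
The sequence $Y_i:=P_{s_i}f(Z_{s_1-s_i})$, $i\ge1$, is a bounded martingale with $Y_1=P_{s_1}f(Z_0)$. It converges to $f(Z_{s_1})$ in $L^{2q}(\PP)$, since
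\[
 \E|f(Z_{s_1})-Y_i|^2=\|f\|_2^2-\|P_{s_i}f\|_2^2\to0.
\]
For $i\ge2$, the difference $Y_i-Y_{i-1}$ equals
\[
 P_{s_i}f(Z_{s_1-s_i})-P_{s_i}f(Z_{s_1-2s_i})
\]
minus its conditional expectation at time $s_1-2s_i$. By \eqref{eq:smooth}, its $L^{2q}(\PP)$ norm is at most $2C_0\sqrt{s_i}\,\|P_{s_i}w\|_2^{1/q}$. Burkholder's square function inequality, followed by the inequalities of Minkowski and Jensen, gives
\[
 \|\Delta f\|_{L^{2q}(\pi_r)}^2\lesssim C_0^2t\sum_{i=2}^\infty2^{-i}\|P_{s_i}w\|_2^{2/q}
 \le C_0^2t\Big(\sum_{i=2}^\infty2^{-i}\|P_{s_i}w\|_2^2\Big)^{1/q}.
\]
The function $s\mapsto\|P_sw\|_2^2=\langle w,P_{2s}w\rangle$ is nonincreasing. Hence the last sum is at most $\int_0^1\langle w,P_{ts}w\rangle\,ds$, which is at most $e\|w\|_{-1,r}^2$ by \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Let $f\in\cF$ be bounded and let $w:=|\nabla f|^q$.

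(i) By Lemma~\ref{lem:mart} and Jensen's inequality,
\[
 \|\Delta(P_sf)\|_{L^{2q}(\pi_{\sqrt s})}\lesssim\sqrt s\,\|\nabla P_sf\|_{2q}
 \le C_1\sqrt s\,\big\|P_s|\nabla f|\big\|_{2q}\le C_1\sqrt s\,\|P_sw\|_2^{1/q}.
\]
So Lemma~\ref{lem:smooth} applies.

(ii) The space is in particular a $2$-Poincar\'e space. Cheeger's construction \cite{Ch} gives a regular strongly local Dirichlet form for which $|\nabla f|$ is comparable to the minimal $2$-weak upper gradient. This form is conservative, and by \cite{St} its heat kernel has a density satisfying
\begin{equation}\label{eq:Gauss}
 \frac{c\,e^{-\rho(x,y)^2/(cs)}}{\mu(B(x,\sqrt s))}\le p_s(x,y)\le\frac{C\,e^{-c\rho(x,y)^2/s}}{\mu(B(x,\sqrt s))}.
\end{equation}
We verify \eqref{eq:smooth}. The constants $c$ and $C$ depend only on the data of $X$ and may change from line to line.

Write $B:=B(x,\sqrt s)$ and $f_B:=\fint_Bf\,d\mu$, and let $\Lambda\ge1$. By \eqref{eq:Gauss}, $P_s\mathbf 1_{2\Lambda B}\ge c$ on $\Lambda B$. Symmetry and doubling then give $\fint_{\Lambda B}w\,d\mu\le C\fint_{2\Lambda B}P_sw\,d\mu$. Averages over balls of a fixed radius are uniformly bounded on $L^2(\mu)$. Hence the function $x\mapsto\fint_{\Lambda B}w\,d\mu$ has $L^2$ norm at most $C\|P_sw\|_2$.

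For $k\ge0$, doubling and the $q$-Poincar\'e inequality, with dilation factor $\lambda_0$, give
\[
 a_k(x):=\fint_{2^kB}|f-f_B|\,d\mu\le C^{k+1}\sqrt s\,\Big(\fint_{\lambda_02^kB}w\,d\mu\Big)^{1/q}.
\]
Therefore $\|a_k\|_{2q}\le C^{k+1}\sqrt s\,\|P_sw\|_2^{1/q}$. Let $y\in2^mB$, where $m\ge0$. Then $B(y,2^k\sqrt s)\subset2^{k+m+1}B$. Decomposing $X$ into annuli around $y$ and using \eqref{eq:Gauss}, we obtain
\[
 |P_sf(y)-f_B|\le\sum_{k=0}^\infty C^{k+m+1}e^{-c4^k}a_{k+m+1}(x)=:b_m(x).
\]
This also applies to $y=x$, so $\Delta(P_sf)(x,y)\le2b_m(x)$. For $m\ge1$, the measure $p_s(x,dy)$ gives mass at most $Ce^{-c4^m}$ to $2^mB\setminus2^{m-1}B$. It follows that
\[
 \|\Delta(P_sf)\|_{L^{2q}(\pi_{\sqrt s})}\le C\sum_{m=0}^\infty e^{-c4^m}\|b_m\|_{2q}\le C\sqrt s\,\|P_sw\|_2^{1/q},
\]
which is \eqref{eq:smooth}.

(iii) By \eqref{eq:K}, the square of the left-hand side of $(\mathrm P_1)$ is comparable to $\inf_h[\|f-h\|_2^2+r^2\cE(h)]$. When we pass from one space to the other, both this infimum and $\||\nabla f|\|_{-1,r}$ change by a factor controlled by $\Lambda$.
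\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) On an $\mathrm{RCD}(K,\infty)$ space, $|\nabla P_sf|\le e^{-Ks}P_s|\nabla f|$ by \cite{Sa}. On the Wiener space, Mehler's formula gives the same bound with $K=1$. Thus Proposition~\ref{prop:examples}(i) applies with $C_1=e$ for every $q\in[1,2]$. For $p\in[1,2]$, use Theorem~\ref{thm:B} with $q=(1+p)/2$. For $p>2$, use Theorem~\ref{thm:A}.

(ii) If $p\le2$, then $X$ is also a $\frac{p+q}2$-Poincar\'e space, so Proposition~\ref{prop:examples}(ii) and Theorem~\ref{thm:B} apply with this exponent. If $p>2$, then Theorem~\ref{thm:A} applies. In both cases \eqref{eq:limit} holds with $\gamma=-1$ and $R=\infty$. This is the asserted formula, with
\[
 J_p(x,y):=\int_0^\infty p_{r^2}(x,y)\,r^{-p-1}\,dr.
\]
The comparison $J_p\sim\rho^{-p}V^{-1}$ follows from \eqref{eq:Gauss} and doubling, on splitting the integral at $r=\rho(x,y)$.
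\end{proof}

\appendix

\section{Optimality of the range of parameters}\label{app}

If $\gamma=0$, then Lemma~\ref{lem:CLT} gives $W_\lambda(f)=\infty$ for all $\lambda>0$ and all $f\in\cF$ with $\cE(f)>0$. The other parameters excluded from Theorem~\ref{thm:A} are ruled out by diffusions on an interval. We use speed measures with a dense set of atoms, as in the classical example of Feller and McKean.

\begin{proposition}
Let $p\in[1,2)$ and $\gamma\in\R$, or let $p=2$ and $\gamma\in[-1,0)$. For any $C>0$, there is a diffusion space on $X=[0,1]$, with a carr\'e du champ, on which the function $f(x):=x$ satisfies $[f]_{p,\gamma}^p>C\Ch_p(f)$.
\end{proposition}

\begin{proof}
Let $\alpha>1$ and $\tau>0$, and let $(m_k)_{k\ge0}$ be positive numbers with $m_{k+1}\le2^{-\alpha}m_k$. Let $\mu$ be the sum of $\tau\,dx$, of masses $m_0$ at $0$ and $1$, and of masses $m_k$ at the odd multiples of $2^{-k}$, for $k\ge1$. The form $\cE(h):=\int_0^1|h'|^2\,dx$ with domain $H^1(0,1)$ is regular, strongly local, and conservative on $L^2(\mu)$. Its carr\'e du champ is $|\nabla h|^2=\tau^{-1}|h'|^2$ off the atoms, and zero on them. Therefore
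\begin{equation}\label{eq:exCh}
 \Ch_p(f)\le\tau^{1-p/2}.
\end{equation}

The intervals $I_k:=\{r>0:m_{k+1}\le2^kr^2\le m_k\}$ are pairwise disjoint. Call $k\ge1$ \emph{admissible} if $I_k\subset(0,R)$ and $\tau\le2^km_{k+1}$. Each sufficiently large $k$ is admissible once $\tau$ is small enough. We claim that there are $\varepsilon,c\in(0,1)$, depending only on $\alpha$, such that
\begin{equation}\label{eq:exD}
 D_f(\varepsilon2^{-k},r)\ge c\,4^kr^2\qquad\text{for admissible }k\text{ and }r\in I_k.
\end{equation}

Let $u(x):=\sin^2(2^{k-1}\pi x)$. Let $x$ be an odd multiple of $2^{-k}$ and put $x':=x+2^{-k}$. Then $u(x)=1$, $u(x')=0$, and both points have mass at least $m_k$. For any $h\in H^1(0,1)$, the Cauchy--Schwarz inequality gives
\[
 m_k|1-h(x)|^2+m_k|h(x')|^2+r^2\int_x^{x'}|h'|^2\ge\frac13\min\{m_k,2^kr^2\}=\frac{2^kr^2}3.
\]
Summing over the $2^{k-1}$ disjoint intervals $[x,x']$ and using \eqref{eq:K}, we obtain $\int(\Delta u)^2\,d\pi_r\gtrsim4^kr^2$.

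On the other hand, $\Delta u\le1$ everywhere, and $\Delta u\le2\varepsilon$ where $\Delta f\le\varepsilon2^{-k}$. In the latter case $\Delta u=0$ unless one of the two points lies outside $2^{-k}\mathbb Z$. Moreover,
\[
 \mu\big([0,1]\setminus2^{-k}\mathbb Z\big)=\tau+\sum_{l>k}2^{l-1}m_l\le C_\alpha2^km_{k+1}\le C_\alpha4^kr^2.
\]
Hence $\int(\Delta u)^2\,d\pi_r\le D_f(\varepsilon2^{-k},r)+8C_\alpha\varepsilon^24^kr^2$. For small $\varepsilon$, this proves \eqref{eq:exD}.

\emph{Case 1: $p<2$.} Take $m_k:=4^{-k}$ and fix a large $k$. Fix $\lambda$ so that $\lambda r^{1+\gamma}\le\varepsilon2^{-k}$ on $I_k$. By \eqref{eq:exD}, $W_\lambda(f)$ stays above a positive constant as $\tau\to0$, while $\Ch_p(f)\to0$ by \eqref{eq:exCh}.

\emph{Case 2: $p=2$ and $\gamma\in(-1,0)$.} Take $\alpha:=\frac2{1+\gamma}-1$ and $m_k:=2^{-\alpha k}$. Then $2^{-k-1}\le r^{1+\gamma}\le2^{-k}$ on $I_k$. By \eqref{eq:exD}, each admissible $k$ contributes at least a fixed positive amount to $W_\varepsilon(f)$. So $W_\varepsilon(f)\to\infty$ as $\tau\to0$, while $\Ch_2(f)\le1$.

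\emph{Case 3: $p=2$ and $\gamma=-1$.} Take $\alpha:=2$ and $m_k:=4^{-k^2}$. For admissible $k$, \eqref{eq:exD} gives
\[
 W_{\varepsilon2^{-k}}(f)\ge c\varepsilon^2\int_{I_k}\frac{dr}r=c\varepsilon^2(2k+1)\log2.
\]
This is arbitrarily large if $k$ is large and $\tau$ is small, while again $\Ch_2(f)\le1$.
\end{proof}

\end{document}
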